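\documentclass{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}

\title{Quadratic Streaming and Communication Lower Bounds for\\ Finding Directed Densest Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed densest subgraph is a pair of vertex sets $(S,T)$ that maximizes the number of edges from $S$ to $T$ divided by $\sqrt{|S||T|}$. For any fixed accuracy, recent streaming algorithms approximate it at about the same cost as its undirected counterpart.

We show that high accuracy is expensive even with many passes. A $p$-pass algorithm that finds a $(1+\eps)$ approximation on simple unweighted $n$-vertex graphs needs $\Omega(\min\{n/\sqrt{\eps},\,n^2\}/p)$ bits of memory, even when the edges arrive in random order. Hence an exact algorithm with constantly many passes can do no better than to store the adjacency matrix, and an exact semi-streaming algorithm needs $\tilde\Omega(n)$ passes. The earlier multi-pass bound, by Bahmani et al.~(VLDB 2012), was $\Omega(n/p)$. Our construction also shows that the exact directed problem has two-party communication complexity $\Theta(n^2)$, whereas $\tilde O(n^{3/2})$ bits suffice for undirected graphs.

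Finally, we determine the cost of guessing the ratio $|S|/|T|$. For a deterministic algorithm that sees the graph only through minimum cut computations with vertex prices, $\tilde\Theta(\min\{1/\sqrt\eps,\,n\})$ such computations are necessary and sufficient. In undirected graphs, $O(\log n)$ of them give an exact answer.
\end{abstract}

\section{Introduction}
The \emph{density} of two vertex sets $S,T$ in a directed graph is the number of edges from $S$ to $T$ divided by $\sqrt{|S||T|}$. Kannan and Vinay~\cite{KV99} introduced this measure to study the web graph, and the \emph{directed densest subgraph problem} is to maximize it. It is the standard directed version of the densest subgraph problem, a basic primitive of graph mining~\cite{LMFB24}.

Both versions are solvable in polynomial time, but by rather different means. Goldberg~\cite{Gol84} solves the undirected problem with $O(\log n)$ minimum cut computations. For directed graphs, Charikar~\cite{Cha00} solves one linear program for each of the $O(n^2)$ possible values of the ratio $c=|S|/|T|$. Approximation algorithms try a geometric grid of ratios~\cite{BKV12,BGM14,MP24}, and practical solvers prune ratios by divide and conquer~\cite{MFC20,MFC22}. It has not been known whether this search over $c$ is necessary.

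In the streaming model, a sequence of works has narrowed the gap between the two versions. A uniform sample of $\tilde O(n/\eps^2)$ edges gives a one-pass $(1+\eps)$ approximation in undirected graphs, but directed graphs need about $n^{3/2}$ uniform samples~\cite{EHW16}. With near-linear memory, Bahmani, Kumar and Vassilvitskii~\cite{BKV12} obtained a directed $(2+\eps)$ approximation in $O(\log n/\eps)$ passes. Mitrovi\'c and Pan~\cite{MP24} achieved the same ratio in one pass over a randomized stream, and asked how passes and memory trade off in general. After the further progress of~\cite{MPQR25}, they obtained a $(1+\eps)$ approximation on arbitrary streams, using $\tilde O(n/\eps^3)$ memory in one pass or $\tilde O(n/\eps^2)$ memory in two~\cite{MP26}. This settles the case of constant $\eps$, but the memory of these algorithms grows quickly with the accuracy.

Much less is known about lower bounds. A constant approximation in $p$ passes needs $\Omega(n/p)$ bits~\cite{BKV12}, and one pass needs $\Omega(n\log n)$ bits~\cite{LNSW26}. To our knowledge, nothing has ruled out an \emph{exact} semi-streaming algorithm with polylogarithmically many passes. Polynomial pass lower bounds are known for degeneracy~\cite{AGLMM24} and for minimum $s$-$t$ cut with very large capacities~\cite{ACK19}. For unweighted reachability and matching, the bounds of Guruswami and Onak~\cite{GO16} stop at $\Omega(\log n/\log\log n)$ passes. Moreover, flow problems have two-party protocols with $\tilde O(n^{3/2})$ bits~\cite{GJ25,BSW26}, so their communication complexity is well below the size of the graph. This leaves the following question: \emph{can additional passes buy high accuracy for directed densest subgraphs, and is the directed problem really harder than the undirected one?}

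\subsection{Our contributions}
Our main result is a lower bound that holds for every number of passes. Here and below, $\eps$ is at most a small absolute constant, and $\eps=0$ stands for exact computation.

\begin{result}[Corollary~\ref{cor:stream} and Theorem~\ref{thm:random} summarized]
Every $p$-pass algorithm for $(1+\eps)$-approximate directed densest subgraph on simple unweighted graphs uses $\Omega(\min\{n/\sqrt\eps,\,n^2\}/p)$ bits of memory. This holds even on randomized streams.
\end{result}

For exact computation in constantly many passes, the bound is optimal up to a constant factor. With $n\cdot\mathrm{polylog}\,n$ bits of memory, it gives a lower bound of $\tilde\Omega(\min\{1/\sqrt\eps,n\})$ passes. The construction behind it also separates the two versions of the problem.

\begin{result}[Theorem~\ref{thm:comm} rephrased]
When the edges are divided between two players, computing the maximum directed density has randomized communication complexity $\Theta(n^2)$.
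\end{result}

For undirected graphs, $\tilde O(n^{3/2})$ bits suffice: the players exchange degrees and run the flow protocol of~\cite{GJ25,BSW26} inside Goldberg's binary search. Our last result identifies the source of the difference, which is the search over $c$.

\begin{result}[Theorems~\ref{thm:upper} and~\ref{thm:queries} summarized]
Consider deterministic algorithms that access the graph only through minimum cut computations with arbitrary, adaptively chosen vertex prices. For a $(1+\eps)$-approximate directed densest subgraph, $\tilde\Theta(\min\{1/\sqrt\eps,\,n\})$ such computations are necessary and sufficient.
\end{result}

These results say nothing new for constant $\eps$. Also, for $n^{-2}\ll\eps\ll1$, our streaming bound does not match the known algorithms.

The proofs rest on one observation. Join tail $a$ to head $b$ with weight $(\sqrt a-\sqrt{a-1})(\sqrt b-\sqrt{b-1})$. Then the first $a$ tails and the first $b$ heads have density exactly $1$, for \emph{every} $a$ and $b$. So quadratically many pairs tie for the optimum, and they are arranged in a grid. Exchanging the endpoints of two edges changes the density of exactly one of these pairs. Each grid point can therefore test one coordinate of a set disjointness instance. The work is to realize this picture in a simple graph, without letting rounding errors promote any of the exponentially many other pairs.

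\section{Preliminaries}
\paragraph{Notation.}
We write $[a]=\{1,\dots,a\}$, and $\tilde O,\tilde\Omega,\tilde\Theta$ hide polylogarithmic factors in $n$. The number of vertices $n$ is sufficiently large. For weights $w$ and a set $S$, we write $w(S)=\sum_{v\in S}w_v$. We fix $\eps_0=10^{-6}$ and put
\[K=\min\{1/\sqrt\eps,\;n\},\]
with $K=n$ when $\eps=0$. We have not tried to optimize constants.

\paragraph{Directed densest subgraph.}
Let $e(S,T)$ count the edges from $S$ to $T$, with multiplicity. For nonempty $S,T$, let $\rho(S,T)=e(S,T)/\sqrt{|S||T|}$, and let $\rho^*$ be its maximum. A \emph{$(1+\eps)$ approximation} is either a pair with $\rho(S,T)\ge\rho^*/(1+\eps)$, or a number in $[\rho^*/(1+\eps),(1+\eps)\rho^*]$. Our lower bounds hold for both kinds of output.

All our hard graphs are bipartite, with edges going from \emph{tails} to \emph{heads}. In such a graph, we may assume that $S$ contains only tails and $T$ only heads.

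\paragraph{Streaming.}
An algorithm reads the edges $p$ times, in the same order each time. Its memory is measured in bits, and it has free access to random bits. Its output is determined by its final memory and its random bits. The stream is \emph{randomized} if the order is uniformly random. For every graph, the algorithm must succeed with probability at least $2/3$, over its random bits and, in the randomized case, over the order.

\paragraph{Two-party communication.}
Alice and Bob hold disjoint parts of the edge set and share random bits. Both must learn a correct output with probability at least $2/3$. We reduce from the following problem.

\begin{theorem}[Set disjointness~\cite{KS92,Raz92}]\label{thm:disj}
Suppose Alice and Bob hold $\ell$-element subsets of $[4\ell]$ that share at most one element. Deciding whether the sets intersect, with error probability at most $0.4$ on every input, requires $\Omega(\ell)$ bits of communication.
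\end{theorem}

\section{The Base Construction}
Fix an even integer $k\ge2$. We build a multigraph with $2k$ tails and $2k$ heads, both indexed by $[2k]$. The weights from the introduction are too uneven to give bounded multiplicities, so we average the first $k$ of them:
\[
w_a=\begin{cases}1/\sqrt k,&1\le a\le k,\\ \sqrt a-\sqrt{a-1},&k<a\le 2k.\end{cases}
\]
The weights are nonincreasing and lie in $[1/\sqrt{8k},\,1/\sqrt k]$. Their prefix sums $W(a)=w([a])$ satisfy $W(a)\le\sqrt a$, with equality for $a\ge k$. We call $[a]$ a \emph{long prefix} if $k\le a\le 2k$.

For a nonempty set $S\subseteq[2k]$, define
\[
\delta(S)=1-\frac{w(S)}{\sqrt{|S|}}
\qquad\text{and}\qquad
\nu(S)=\sum_{a=1}^{2k}\bigl|\mathbf 1_S(a)-\mathbf 1_S(a+1)\bigr|.
\]
Then $0\le\delta(S)\le1$ and $1\le\nu(S)\le2|S|$. A long prefix has $\delta=0$ and $\nu=1$. Our first lemma says that every other set loses weight, at a rate quadratic in its number of boundaries.

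\begin{lemma}\label{lem:deficit}
Let $S\subseteq[2k]$ be nonempty. (i) If $|S|<k/2$, then $\delta(S)\ge1/4$. (ii) If $|S|\ge k/2$ and $S$ is not a long prefix, then $\delta(S)\ge\nu(S)^2/(800k^2)$.
\end{lemma}
\begin{proof}
Let $s=|S|$. In case (i), $w(S)\le s/\sqrt k\le\sqrt{s/2}$, which gives the claim.

In case (ii), let $h=\max\{s,k\}$ and $u=|[h]\setminus S|$. Since $S$ is not a long prefix, $u\ge1$. Since $s\le h$, at most $u$ elements of $S$ lie outside $[h]$. So $S$ differs from $[h]$ in at most $2u$ elements, and $\nu(S)\le1+4u\le5u$. It therefore suffices to prove $\delta(S)\ge u^2/(32k^2)$.

Suppose first that $s\ge k$. We have $w_k\ge\sqrt k-\sqrt{k-1}$, and $\sqrt{1+\theta}+\sqrt{1-\theta}\le2-\theta^2/4$ for $\theta\in[0,1]$. Hence, for $k\le a<2k$,
\[
w_a-w_{a+1}\ \ge\ 2\sqrt a-\sqrt{a-1}-\sqrt{a+1}\ \ge\ \tfrac14(2k)^{-3/2}.
\]
Each of the $u$ elements of $[s]\setminus S$ has weight at least $w_s$. The $i$-th smallest element of $S\setminus[s]$ has weight at most $w_{s+i}$. Thus
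\[
\sqrt s-w(S)\ \ge\ \sum_{i=1}^u(w_s-w_{s+i})\ \ge\ \frac{u^2}{8}(2k)^{-3/2}.
\]
Dividing by $\sqrt s\le\sqrt{2k}$ gives the claim.

Now suppose that $k/2\le s<k$. The set $S$ has $k-u$ elements of weight $1/\sqrt k$, and $s-k+u$ elements of weight at most $1/(2\sqrt k)$. So $w(S)\le(k+s-u)/(2\sqrt k)$. Also, $(\sqrt k-\sqrt s)^2\le(k-s)^2/k\le(k-s)/2\le u/2$. Therefore
\[
\sqrt s-w(S)\ \ge\ \frac{u-(\sqrt k-\sqrt s)^2}{2\sqrt k}\ \ge\ \frac{u}{4\sqrt k}.
\]
As $s\le k$ and $u\le k$, we get $\delta(S)\ge u/(4k)\ge u^2/(4k^2)$.
\end{proof}

Let $D=5000k$. We would like to have $Dw_aw_b$ edges from $a$ to $b$. Rounding these numbers one by one could accumulate large errors, so we round their two-dimensional prefix sums instead. This also lets us perturb each prefix sum separately. Given $z:[2k]^2\to\{-2,0,2\}$, define
\[
F(a,b)=\lfloor D\,W(a)W(b)\rfloor+z(a,b),
\]
with $F(a,b)=0$ if $a=0$ or $b=0$. The multigraph $M_z$ has
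\[
M_z(a,b)=F(a,b)-F(a-1,b)-F(a,b-1)+F(a-1,b-1)
\]
edges from tail $a$ to head $b$.

The error $R(a,b)=F(a,b)-D\,W(a)W(b)$ has absolute value at most $3$. So $M_z(a,b)$ is within $12$ of $Dw_aw_b\in[625,5000]$, and
\begin{equation}\label{eq:mult}
613\le M_z(a,b)\le5012 .
\end{equation}

\begin{lemma}\label{lem:prefix}
In $M_z$, we have $e([a],[b])=\lfloor D\sqrt{ab}\rfloor+z(a,b)$ for all $k\le a,b\le2k$. Every other pair $(S,T)$ of nonempty sets has $\rho(S,T)<D$.
\end{lemma}
\begin{proof}
The first claim holds because $e([a],[b])$ telescopes to $F(a,b)$.

For the second, $R$ vanishes when $a=0$ or $b=0$. Summation by parts in both coordinates gives
\[
e(S,T)=D\,w(S)w(T)+\sum_{a,b\in[2k]}R(a,b)\bigl(\mathbf 1_S(a)-\mathbf 1_S(a+1)\bigr)\bigl(\mathbf 1_T(b)-\mathbf 1_T(b+1)\bigr).
\]
The last sum is at most $3\nu(S)\nu(T)$. Also, $w(S)w(T)=\sqrt{|S||T|}\,(1-\delta(S))(1-\delta(T))$. So it suffices to show that
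\begin{equation}\label{eq:goal}
3\nu(S)\nu(T)\ <\ D\sqrt{|S||T|}\,\max\{\delta(S),\delta(T)\}.
\end{equation}

If one of the sets has size below $k/2$, then $\sqrt{|S||T|}\le k$. The left side of~\eqref{eq:goal} is then at most $12|S||T|\le12k\sqrt{|S||T|}$. By Lemma~\ref{lem:deficit}(i), the right side is at least $1250k\sqrt{|S||T|}$.

Otherwise, $\sqrt{|S||T|}\ge k/2$. Let $\nu=\max\{\nu(S),\nu(T)\}$. Long prefixes have the smallest possible number of boundaries, so this maximum is attained by a set that is not a long prefix. By Lemma~\ref{lem:deficit}(ii), the right side of~\eqref{eq:goal} is at least
\[
5000k\cdot\frac k2\cdot\frac{\nu^2}{800k^2}\ >\ 3\nu^2.\qedhere
\]
\end{proof}

\section{Lower Bounds in Any Number of Passes}
\subsection{Encoding Disjointness in a Simple Graph}
Call the $k^2/4$ pairs in $\{k,k+2,\dots,2k-2\}^2$ \emph{cells}. Alice and Bob hold bits $x_{ab}$ and $y_{ab}$ for each cell. We set $z(a,b)=2(x_{ab}+y_{ab}-1)$ on cells, and $z=0$ elsewhere.

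Raising $z(a,b)$ by $2$ has only a local effect on $M_z$. To describe it, define a \emph{switch} at the cell $(a,b)$ to be four edges in one of two states:
\begin{itemize}
\item \emph{off}: two copies each of the edges $(a+1,b)$ and $(a,b+1)$;
\item \emph{on}: two copies each of the edges $(a,b)$ and $(a+1,b+1)$.
\end{itemize}
By the definition of $M_z$, raising $z(a,b)$ by $2$ is the same as turning one such switch on. Switches at different cells use different vertex pairs.

Let $P$ be the multigraph for $x=y=0$, with two off switches removed at every cell. This is possible by~\eqref{eq:mult}. Then $M_z$ is the union of $P$ with two switches per cell, one set according to $x$ and one according to $y$.

To obtain a simple graph, let $q=5016$ and replace each vertex $a$ by $q$ vertices $(a,i)$, $i\in\mathbb Z_q$. Give the parallel edges from $a$ to $b$ distinct \emph{shifts} $j\in\mathbb Z_q$. Alice's switch uses shifts $0,1$, Bob's uses $2,3$, and $P$ uses $4,5,\dots$. Replace an edge with shift $j$ by the matching $\{(a,i)\to(b,i+j):i\in\mathbb Z_q\}$. We call the result the \emph{lift} of $M_z$. The next lemma follows from the level-set argument of Charikar~\cite{Cha00}.

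\begin{lemma}\label{lem:lift}
The lift has the same value of $\rho^*$ as $M_z$. The value of $\rho^*$ in a vertex-disjoint union of graphs is the maximum of their values.
\end{lemma}
\begin{proof}
Let $\rho^*$ refer to $M_z$. Taking all $q$ copies of the vertices of a pair preserves its density.

Conversely, take a pair $(S',T')$ in the lift. Let $\sigma_a$ be the fraction of copies of tail $a$ in $S'$, and $\tau_b$ the fraction of copies of head $b$ in $T'$. Put $S_\theta=\{a:\sigma_a>\theta\}$ and $T_\theta=\{b:\tau_b>\theta\}$. A matching from $a$ to $b$ has at most $q\min\{\sigma_a,\tau_b\}$ edges from $S'$ to $T'$. Hence, by Cauchy--Schwarz,
\[
e(S',T')\le q\int_0^1e(S_\theta,T_\theta)\,d\theta\le q\rho^*\int_0^1\sqrt{|S_\theta||T_\theta|}\,d\theta\le\rho^*\sqrt{|S'||T'|}.
\]
The second claim follows from $\sum_i\sqrt{|S_i||T_i|}\le\sqrt{\sum_i|S_i|\sum_i|T_i|}$.
\end{proof}

\begin{lemma}\label{lem:instance}
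Let $0\le\eps\le\eps_0$. There are $N=\Omega(nK)$, a number $D$, and simple directed graphs $G(x,y)$ for $x,y\in\{0,1\}^N$, with $n$ vertices and $O(nK)$ edges, such that:
\begin{enumerate}
\item[(a)] $G(x,y)$ is the disjoint union of a fixed edge set and of two edge sets for each cell $i\in[N]$. One of the two depends only on $x_i$, the other only on $y_i$, and each has exactly $r=4q$ edges.
\item[(b)] If no $i$ has $x_i=y_i=1$, then $\rho^*\le D$.
\item[(c)] If some $i$ has $x_i=y_i=1$, then $\rho^*>(1+\eps)^2D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k$ be the largest even integer with $\eps k^2\le10^{-5}$ and $4qk\le n$. Then $k\ge2$ and $k=\Theta(K)$. Take $\lfloor n/(4qk)\rfloor$ vertex-disjoint lifts, each with its own bits, and pad with isolated vertices. There are $\Theta(nk)$ cells in total, and $O(nk)$ edges by~\eqref{eq:mult}. Property (a) holds by construction.

In case (b), $z\le0$ in every copy, so Lemmas~\ref{lem:prefix} and~\ref{lem:lift} give $\rho^*\le D$. In case (c), some copy has a cell with $z(a,b)=2$. There $e([a],[b])>D\sqrt{ab}+1$, so
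\[
\rho^*>D+\frac1{2k}=D\Bigl(1+\frac1{10^4k^2}\Bigr)\ge(1+3\eps)D\ge(1+\eps)^2D.\qedhere
\]
\end{proof}

We call $G(x,y)$ \emph{low} in case (b) and \emph{high} in case (c). A $(1+\eps)$ approximation tells the two cases apart. If it is a number, it exceeds $(1+\eps)D$ exactly in the high case. If it is a pair, its density exceeds $D$ exactly in the high case.

\subsection{Arbitrary-ordered Streams}
\begin{theorem}\label{thm:comm}
For $0\le\eps\le\eps_0$, a randomized two-party protocol for $(1+\eps)$-approximate directed densest subgraph needs $\Omega(nK)$ bits, even on simple graphs with $O(nK)$ edges. In particular, the exact problem has communication complexity $\Theta(n^2)$.
\end{theorem}
\begin{proof}
Let $\ell=\lfloor N/4\rfloor$. Given an input to Theorem~\ref{thm:disj}, let $x,y\in\{0,1\}^N$ be the indicator vectors of the two sets. Alice takes the fixed edges of $G(x,y)$ and the edges that depend on $x$, and Bob takes the rest. They run the protocol. If it outputs a pair, they exchange their edge counts for that pair, using $O(\log n)$ bits.

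They now know whether $G(x,y)$ is high, that is, whether their sets intersect. So the protocol uses $\Omega(N)=\Omega(nK)$ bits. For the upper bound, the players can exchange adjacency matrices.
\end{proof}

\begin{corollary}\label{cor:stream}
For $0\le\eps\le\eps_0$, every $p$-pass algorithm for $(1+\eps)$-approximate directed densest subgraph uses $\Omega(nK/p)$ bits of memory. For $n\le m\le n^2$, every exact $p$-pass algorithm uses $\Omega(m/p)$ bits on graphs with $O(m)$ edges.
\end{corollary}
\begin{proof}
Stream Alice's edges before Bob's. The players simulate the algorithm and share its final memory by sending the memory $2p$ times, so Theorem~\ref{thm:comm} applies. For the second claim, an exact algorithm is also a $(1+\eps)$ approximation for $\eps=\eps_0(n/m)^2$.
\end{proof}

\subsection{Removing the Assumption on the Edge Order}
We now extend Corollary~\ref{cor:stream} to the model of~\cite{MP24}. Like Chakrabarti, Cormode and McGregor~\cite{CCM16}, we divide a random stream between the players and embed their input where the division is favorable.

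There is one difficulty. If Alice simply takes the first half of the stream, then a given cell is divided favorably only with a small constant probability. An algorithm with error $1/3$ might fail whenever this happens to the intersecting cell. We therefore cut the stream into many intervals and assign them to the players at random, so that the order reveals almost nothing about which cells are favorable.

\begin{theorem}\label{thm:random}
For $0\le\eps\le\eps_0$, every $p$-pass algorithm for $(1+\eps)$-approximate directed densest subgraph on randomized streams uses $\Omega(nK/p)$ bits of memory.
\end{theorem}
\begin{proof}
Let the algorithm use $s$ bits. We first describe a protocol for set disjointness and then analyze its error.

\paragraph{Protocol description.}
Each fixed edge of $G(x,y)$ occupies one \emph{slot}. Each cell $i$ has $r$ slots for Alice, which hold the edges determined by $x_i$ in a fixed order, and likewise $r$ slots for Bob. The \emph{type} of the cell is the string $x_iy_i$. Put
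\[
t=800r^2,\qquad\gamma=4^{-r},\qquad\ell=\lfloor\gamma N/12\rfloor .
\]
Note that $t$ and $\gamma$ are absolute constants. The players hold an input to Theorem~\ref{thm:disj} and do the following with shared randomness.
\begin{enumerate}
\item Cut $[0,1)$ into $t$ equal intervals. Give a uniformly random half of them to Alice and the others to Bob.
\item Give every slot an independent uniform time in $[0,1)$. Give every cell an independent uniform type in $\{00,10,01\}$. A cell is \emph{good} if each of its $2r$ slots has its time in an interval of the slot's owner.
\item Choose uniformly $\ell$ good cells of type $10$, $\ell$ good cells of type $01$, and $2\ell$ good cells of type $00$. Abort if there are not enough. Let $J$ be the set of chosen cells.
\item Choose a uniformly random bijection from $[4\ell]$ to $J$. Use it to overwrite the bits of $x$ and $y$ on $J$ by the indicator vectors of the players' sets.
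\item Run the algorithm on $G(x,y)$, with the edges sorted by time, and decide whether the graph is high.
\end{enumerate}
The cells outside $J$ are public, and the cells in $J$ are good. So each player knows all edges in his or her own intervals, and Step 5 costs $O(pts+\log n)$ bits. The graph is high exactly when the sets intersect.

\paragraph{Protocol analysis.}
Given Step 1, the cells are good independently, each with probability $\gamma$. The number of good cells of each type is thus binomial with mean $\gamma N/3\ge4\ell$. By Chebyshev's inequality, the protocol aborts with probability $o(1)$.

Condition on the intervals, the times, the set $J$, and the types outside $J$. Before Step 4, the types in $J$ form a uniformly random arrangement of $\ell$ copies of $10$, $\ell$ copies of $01$, and $2\ell$ copies of $00$.

\emph{Disjoint sets.} Step 4 produces another uniformly random arrangement of the same types, so it does not change the joint distribution of types and times. In Step 2 these are independent. Hence, up to the abort event, the algorithm sees a randomized stream. The error is at most $1/3+o(1)$.

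\emph{Intersecting sets.} Now Step 4 produces a uniformly random arrangement with one $11$, with $\ell-1$ copies each of $10$ and $01$, and with $2\ell+1$ copies of $00$. Up to the abort event, the outcome has the same distribution as in the following experiment.
\begin{quote}
(A) Perform Steps 1 and 2. Choose a uniformly random good cell $i$ of type $10$ and a uniformly random good cell $j$ of type $01$. Change their types to $11$ and $00$, respectively.
\end{quote}
We compare it with a second experiment.
\begin{quote}
(B) Choose distinct cells $i,j$ uniformly. Perform Steps 1 and 2 conditioned on $i$ being a good cell of type $10$ and $j$ being a good cell of type $01$. Change their types to $11$ and $00$, respectively.
\end{quote}
Let $Z_1$ and $Z_2$ count the good cells of types $10$ and $01$ after Step 2. In (B), the outcome of Steps 1 and 2 has density $Z_1Z_2/\mathbb E[Z_1Z_2]$ with respect to its distribution in (A). Given that outcome, $(i,j)$ has the same distribution in both experiments.

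We have $\mathbb E[Z_1Z_2]=N(N-1)\gamma^2/9$. Also, $Z_1$ and $Z_2$ are at most $N$ and have variance at most $N$, so $\mathbb E\bigl|Z_1Z_2-\mathbb E[Z_1Z_2]\bigr|=O(N^{3/2})$. The total variation distance between (A) and (B) is therefore $O(N^{-1/2})$.

In (B), given $(i,j)$, the types are independent of the times. The times are independent and uniform, except for the $4r$ slots of $i$ and $j$. Of these, $2r$ are uniform in Alice's intervals and $2r$ are uniform in Bob's. Two of them fall in the same interval with probability at most $2\binom{2r}{2}\frac2t\le0.01$. For $4r$ independent uniform times, this probability is at most $\binom{4r}{2}\frac1t\le0.01$.

The division in Step 1 is uniformly random. So, conditioned on no two of the times sharing an interval, both distributions choose $4r$ uniformly random distinct intervals and uniform points inside them. Thus the stream in (B) is within total variation distance $0.01$ of a randomized stream of the same graph. The error is at most $1/3+0.01+o(1)$.

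In both cases the error is below $0.4$. Theorem~\ref{thm:disj} gives $pts+\log n=\Omega(\ell)=\Omega(nK)$.
\end{proof}

\section{The Cost of Guessing the Ratio}
We now turn to algorithms that reduce the problem to minimum cuts. A \emph{priced cut query} consists of a positive integer $\lambda$ and nonnegative integer prices $\alpha_v,\beta_v$ on the vertices. These numbers are at most $n^C$, for a sufficiently large constant $C$. The answer is a pair $(S,T)$ of possibly empty sets that maximizes
\[
\lambda\,e(S,T)-\alpha(S)-\beta(T),
\]
together with the maximum value. Ties are broken arbitrarily. Such a query is one minimum cut computation, as the proof of Lemma~\ref{lem:split} recalls.

These queries capture the subproblem for a fixed ratio $c$, where all $\alpha_v$ are equal and all $\beta_v$ are equal. They also capture Goldberg's algorithm. Indeed, view an undirected graph as a symmetric directed graph, and let $E[U]$ be the set of undirected edges inside $U$. Then
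\[
e(S,T)\le|E[S\cup T]|+|E[S\cap T]|,
\]
with equality when $S=T$. So a query with all prices equal to $j$ has positive value exactly when some set has undirected density above $j/\lambda$. Binary search then solves the undirected problem exactly with $O(\log n)$ queries.

\subsection{Upper Bound}
The upper bound is the usual grid search, and we include it to show that the lower bound is tight. It uses the fact that a wrong guess of $c$ causes only a second-order loss.

\begin{theorem}\label{thm:upper}
For $0\le\eps\le1$, a $(1+\eps)$-approximate directed densest subgraph can be found deterministically with $O(K\log^2n)$ priced cut queries.
\end{theorem}
\begin{proof}
First, $n$ queries reveal the entire graph. To learn the out-neighbors of $u$, take $\lambda=2$, all $\beta_v=1$, $\alpha_u=0$, and all other $\alpha_v=3n$. So we may assume that $\eps\ge n^{-2}$ and that the graph has an edge.

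For polynomially bounded positive integers $A,B$, consider the ratio $e(S,T)/(A|S|+B|T|)$. Its distinct values differ by at least $1/\mathrm{poly}(n)$. We can therefore find a pair maximizing it with $O(\log n)$ queries: fix a large $\lambda$, and use binary search over $j$ with prices $jA$ and $jB$.

Do this for $B=n^3$ and for $A=\lceil n^2(1+\sqrt\eps/2)^i\rceil$, $i=0,1,\dots$, until $A\ge n^4$. This gives $O(\log n/\sqrt\eps)$ pairs, and we return the densest.

Let $(S^*,T^*)$ be optimal. For one choice of $A$, the number $\theta=A|S^*|/(B|T^*|)$ lies in $[1,1+\sqrt\eps]$. The pair $(S,T)$ found for this $A$ satisfies
\[
\rho(S,T)\ \ge\ \frac{2\sqrt{AB}\,e(S,T)}{A|S|+B|T|}\ \ge\ \frac{2\sqrt{AB}\,e(S^*,T^*)}{A|S^*|+B|T^*|}\ =\ \frac{2\rho^*}{\sqrt\theta+1/\sqrt\theta}\ \ge\ \frac{\rho^*}{1+\eps/8}.\qedhere
\]
\end{proof}

\subsection{Lower Bound}
The idea is that two players can verify the answer to one query from $O(n\log n)$ bits, while verifying that $G(x,y)$ is low takes $N$ bits. The verification comes from flow duality.

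\begin{lemma}\label{lem:split}
Partition the edge set $E$ into $E_1$ and $E_2$, and let $(S,T)$ be optimal for the query $(\lambda,\alpha,\beta)$ on $E$. Then the prices can be written as sums $\alpha=\alpha^1+\alpha^2$ and $\beta=\beta^1+\beta^2$ of nonnegative integer prices, such that $(S,T)$ is optimal for $(\lambda,\alpha^i,\beta^i)$ on $E_i$, for both $i=1,2$.
\end{lemma}
\begin{proof}
Build a network with a node for each edge and two nodes $v^{\rm out},v^{\rm in}$ for each vertex. The source is joined to each edge node with capacity $\lambda$. The node of the edge $(u,v)$ is joined to $u^{\rm out}$ and to $v^{\rm in}$ with infinite capacity. The nodes $v^{\rm out}$ and $v^{\rm in}$ are joined to the sink with capacities $\alpha_v$ and $\beta_v$.

Consider cuts whose source side contains exactly the out-nodes of $S'$ and the in-nodes of $T'$. The cheapest one has capacity $\lambda(|E|-e(S',T'))+\alpha(S')+\beta(T')$. So the maximum flow has value $\lambda|E|-\val$, where $\val$ is the value of the query.

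Take an integral maximum flow, and let $f_i$ be its part that passes through $E_i$. Let $\alpha^1_v$ and $\beta^1_v$ be the amounts that $f_1$ sends through $v^{\rm out}$ and $v^{\rm in}$. Let $\alpha^2=\alpha-\alpha^1$ and $\beta^2=\beta-\beta^1$. Then $f_i$ is feasible in the network of the query $(\lambda,\alpha^i,\beta^i)$ on $E_i$. So the value $\val_i$ of that query is at most $\lambda|E_i|-|f_i|$, and $\val_1+\val_2\le\val$.

The two objective values of $(S,T)$ sum to $\val$. Hence they equal $\val_1$ and $\val_2$.
\end{proof}

\begin{theorem}\label{thm:queries}
For $0\le\eps\le\eps_0$, every deterministic algorithm that computes a $(1+\eps)$-approximate directed densest subgraph from priced cut queries makes $\Omega(K/\log n)$ queries on some simple graph.
\end{theorem}
\begin{proof}
Suppose the algorithm makes at most $Q$ queries; clearly $Q\ge1$. In $G(x,y)$, let $E_2(y)$ be the edges that depend on $y$, and let $E_1(x)$ be the rest.

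For each $x\in\{0,1\}^N$, let $\bar x$ be its complement, and run the algorithm on the low graph $G(x,\bar x)$. For each query, record the returned pair, the split of the prices from Lemma~\ref{lem:split}, and the two values $\val_1,\val_2$. If the final output is a pair, also record how many of its edges lie in $E_1(x)$ and in $E_2(\bar x)$. This record has $O(Qn\log n)$ bits, and it determines the queries and the output.

Suppose that $x\ne x'$ have the same record. After swapping them if needed, some $i$ has $x_i=1$ and $x'_i=0$. Then $G(x,\overline{x'})$ is high.

Each recorded pair is optimal on $E_1(x)$ for the first share of the prices, and on $E_2(\overline{x'})$ for the second share, with the recorded values. It is therefore optimal on their union, with value $\val_1+\val_2$. So all the recorded answers are valid for $G(x,\overline{x'})$, and with these answers the algorithm gives the same output as on $G(x,\bar x)$.

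If that output is a number, it is at most $(1+\eps)D$. If it is a pair, the recorded counts show that its density in $G(x,\overline{x'})$ is at most $D$. Neither is a valid output on a high graph.

Hence the $2^N$ records are distinct, and $Qn\log n=\Omega(N)=\Omega(nK)$.
\end{proof}

\section{Conclusion and Future Work}
We showed that exact directed densest subgraph has the largest possible two-party communication complexity, up to a constant factor. As a consequence, $p$ passes can reduce its memory requirement by at most a factor of $O(p)$, even on randomized streams. We also showed that the search over the ratio $|S|/|T|$ cannot be avoided by deterministic reductions to priced minimum cuts.

Three questions remain.
(1) How much memory does a $(1+\eps)$ approximation need with polylogarithmically many passes? Our bound is $\tilde\Omega(n/\sqrt\eps)$ for $\eps\ge n^{-2}$, and the algorithm of~\cite{MP26} uses $\tilde O(n/\eps^2)$.
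(2) Can the exact problem be solved in $\tilde O(n)$ semi-streaming passes, matching Corollary~\ref{cor:stream}?
(3) Does a strong lower bound hold for the number of rounds in massively parallel computation? There, the machines together can exchange the entire graph in one round, so a different argument is needed.

\end{document}
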